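\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}

\begin{document}
\title{\bf\Large A short proof of the bound on the $(2k+1)$th largest degree in intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf$ be an intersecting family of $k$-subsets of an $n$-set, $n>2k$, with vertex degrees $d_1\geq \ldots\geq d_n$. Frankl and Wang proved $d_{2k+1}\leq \binom{n-2}{k-2}$ for $n\geq 6k-9$, and Huang and Rao deduced it for all $n>2k$ from the Huang--Zhao Theorem. We give a short proof from first principles, valid for all $n>2k$. Vertices are removed one by one until $n=2k+1$, and there the bound holds on average for a vertex lying outside a random edge. The same method gives the stronger result $d_{\lceil 3(k+1)/2\rceil}\leq \binom{n-2}{k-2}$ for all $n>2k$.
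\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ stands for the family of $k$-subsets of a set $X$. Throughout, $k\geq 2$. A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members (edges) are disjoint. Each vertex $x$ gives rise to the two families
\[
\hf(x)=\{F\setminus\{x\}\colon x\in F\in \hf\},\qquad \hf(\bar{x})=\{F\in\hf\colon x\notin F\},
\]
and $|\hf(x)|$ is the {\it degree} of $x$.

\begin{defn}
For $\hf\subset\binom{[n]}{k}$, let $d_1(\hf)\geq\ldots\geq d_n(\hf)$ be the list of its degrees. A vertex $x$ is {\it heavy} in $\hf$ if $|\hf(x)|>\binom{n-2}{k-2}$.
\end{defn}

The threshold depends on the size of the ground set. It is the degree of a non-central vertex in the full star, the extremal family of the Erd\H{o}s--Ko--Rado Theorem \cite{ekr}. Huang and Zhao showed that some vertex always fails to be heavy.

\begin{thm}[\cite{HZ}]\label{thm-hz}
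If $n>2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $d_n(\hf)\leq\binom{n-2}{k-2}$.
\end{thm}

Frankl and Wang \cite{FW} proved that for $n\geq 6k-9$ there are at most $2k$ heavy vertices. They conjectured that $n>2k$ suffices, and this was confirmed by Huang and Rao \cite{HR}.

\begin{thm}[\cite{FW}, \cite{HR}]\label{thm-main}
If $n>2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then
\[
d_{2k+1}(\hf)\leq\binom{n-2}{k-2}.
\]
\end{thm}

The proof in \cite{FW} rests on the Kruskal--Katona Theorem \cite{Katona,Kruskal} and on a structural lemma from \cite{FWC}. Huang and Rao shift the family towards the $2k+1$ vertices of largest degree and show that its traces on these vertices form a non-uniform intersecting family. They apply Theorem \ref{thm-hz} to the top layer, carry the bound to the other layers by Kruskal--Katona, and sum over the layers. The proof of Theorem \ref{thm-hz} in \cite{HZ}, which also determines the case of equality, in turn combines an eigenvalue estimate, a geometric lemma on regular simplices and the Erd\H{o}s--Ko--Rado Theorem.

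Our main purpose is a simpler proof of Theorem \ref{thm-main} that assumes none of these results. It has two steps. First, any one vertex can be removed in such a way that the other heavy vertices stay heavy (Lemma \ref{lem-remove}). This leaves the case $n=2k+1$, which is immediate from the following inequality.

\begin{prop}\label{prop-average}
If $\hf\subset\binom{[2k+1]}{k}$ is intersecting, then
\begin{align}\label{ineq-average}
\sum_{F\in\hf}\ \sum_{x\in[2k+1]\setminus F}|\hf(x)|\leq (k+1)|\hf|\binom{2k-1}{k-2}.
\end{align}
\end{prop}

Both steps owe something to earlier work. The idea of passing to $2k+1$ vertices by shifting and a shadow bound is due to Huang and Rao. Removing one vertex at a time makes the traces, the layers and the summation unnecessary. Inequality \eqref{ineq-average} is, after a change of variables, the case $n=2k+1$ of the eigenvalue estimate of Huang and Zhao, who use it to bound the length of a projection. Our point is that it can be read as a bound on an average of degrees. In this form it is quickly verified, and neither the geometric lemma nor the Erd\H{o}s--Ko--Rado Theorem is needed afterwards.

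A little more calculation lowers the index from $2k+1$ to about $3k/2$. This appears to be new, and it is not used in the proof of Theorem \ref{thm-main}.

\begin{thm}\label{thm-sharp}
If $n>2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then
\[
d_{\lceil 3(k+1)/2\rceil}(\hf)\leq\binom{n-2}{k-2}.
\]
\end{thm}

The optimal index $k+2$ is known to work for $n\geq 3k^2$ \cite{FW}, and for $n>12k$ if $k$ is large \cite{HR}. It does not work for all $n>2k$.

\begin{example}
Regard $\hf=\binom{[5]}{3}$ as a subfamily of $\binom{[7]}{3}$. It is intersecting and $d_5(\hf)=6>\binom{5}{1}$. So for $k=3$ the index $6$ in Theorem \ref{thm-sharp} cannot be lowered.
\end{example}

\section{Preliminaries and the removal of a vertex}

We use the shifting operation of Erd\H{o}s, Ko and Rado \cite{ekr}. For $i<n$, the family $S_{in}(\hf)$ arises from $\hf$ by replacing each edge $F$ such that $n\in F$, $i\notin F$ with $(F\setminus\{n\})\cup\{i\}$, unless the latter set is already in $\hf$. If $\hf$ is intersecting, then so is $S_{in}(\hf)$. Indeed, a disjoint pair would consist of a new edge $(F\setminus\{n\})\cup\{i\}$ and an unchanged edge $G$, so that $F\cap G=\{n\}$ and $i\notin G$. As $G$ was not replaced, $(G\setminus\{n\})\cup\{i\}$ belongs to $\hf$, but this set is disjoint from $F$.

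We also need an easy special case of the Kruskal--Katona Theorem. For completeness we prove it, following Keevash's argument \cite{Keevash} for the Lov\'{a}sz form of that theorem.

\begin{lem}\label{lem-shadow}
Let $j\geq 0$, $|X|=m\geq j+2$, $\ha\subset\binom{X}{j}$ and $\hb\subset\binom{X}{j+1}$. Suppose that $A\cup\{v\}\in\hb$ for all $A\in\ha$ and $v\in X\setminus A$. If $|\hb|\leq\binom{m-1}{j}$, then $(m-j)|\ha|\leq j|\hb|$, and consequently $|\ha|+|\hb|\leq\frac{m}{m-j}\binom{m-1}{j}=\binom{m}{j}$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=j+2$, then the complements of the members of $\ha$ are the edges of a graph on $|\hb|\leq j+1$ vertices, whence $2|\ha|\leq j|\hb|$. For $m>j+2$ we claim that
\begin{align}\label{ineq-local}
(m-1-j)|\ha(\bar{v})|\leq j|\hb(\bar{v})|\quad\mbox{for all }v\in X.
\end{align}
If $|\hb(\bar{v})|\leq\binom{m-2}{j}$, this is the induction hypothesis. Otherwise it follows from $\ha(\bar{v})\subset\hb(v)$, which gives $|\ha(\bar{v})|\leq\binom{m-1}{j}-\binom{m-2}{j}=\frac{j}{m-1-j}\binom{m-2}{j}$. Summing \eqref{ineq-local} over $v$ yields $(m-1-j)(m-j)|\ha|\leq j(m-1-j)|\hb|$.
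\end{proof}

\begin{lem}\label{lem-remove}
Let $n>2k$ and let $\hf\subset\binom{[n]}{k}$ be intersecting. Then there is an intersecting family $\hg\subset\binom{[n-1]}{k}$ such that every $x\in[n-1]$ that is heavy in $\hf$ is heavy in $\hg$.
\end{lem}

\begin{proof}
A shift $S_{in}$ that changes the family lowers the degree of $n$ and lowers no other degree. Hence we may assume $S_{in}(\hf)=\hf$ for all $i<n$, that is,
\begin{align}\label{eq-stable}
(F\setminus\{n\})\cup\{i\}\in\hf\quad\mbox{whenever } n\in F\in\hf \mbox{ and } i\notin F.
\end{align}
Take $\hg=\hf(\bar{n})$, and suppose that $x\in [n-1]$ is not heavy in $\hg$, so $|\hg(x)|\leq\binom{n-3}{k-2}$. By \eqref{eq-stable}, Lemma \ref{lem-shadow} applies with $X=[n-1]\setminus\{x\}$, $j=k-2$,
\[
\ha=\{F\setminus\{x,n\}\colon \{x,n\}\subset F\in\hf\}\quad\mbox{and}\quad\hb=\hg(x).
\]
Thus $|\hf(x)|=|\ha|+|\hb|\leq\binom{n-2}{k-2}$, and $x$ is not heavy in $\hf$.
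\end{proof}

\section{Proofs of Proposition \ref{prop-average} and Theorem \ref{thm-main}}\label{sec-proof}

We work in the space of real functions on $\binom{[2k+1]}{k}$ with the usual inner product. Let $s_x(F)=1$ if $x\in F$ and $s_x(F)=0$ otherwise. Let $U$ be the span of $s_1,\ldots,s_{2k+1}$. It contains the constants, because $\sum_x s_x=k$. Define two symmetric matrices by
\[
K(F,G)=\begin{cases}1&\mbox{if }F\cap G=\emptyset,\\ 0&\mbox{otherwise,}\end{cases}
\qquad M(F,G)=|F\setminus G|=|G\setminus F|.
\]
The eigenvalues of the Kneser matrix $K$ are well known (cf. \cite{GR}), and what we need can be checked directly.

\begin{lem}\label{lem-eigen}
The subspace $U^\perp$ is invariant under $K$, and all eigenvalues of $K$ on $U^\perp$ are at least $-(k-2)$.
\end{lem}

\begin{proof}
Let $T\subset[2k+1]$, $|T|=i\leq k$. The number of $k$-sets containing $T$ and disjoint from a given $k$-set $F$ is $k+1-i$ if $F\cap T=\emptyset$, and $0$ otherwise. In other words,
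\begin{align}\label{eq-K}
K\prod_{x\in T}s_x=(k+1-i)\prod_{x\in T}(1-s_x).
\end{align}
In particular $K$ preserves $U$, and hence $U^\perp$. Let $U_i$ be the span of the products $\prod_{x\in T}s_x$ with $|T|\leq i$, so that $U_1=U$ and $U_k$ is the whole space. Given an eigenvector $g\in U^\perp$, take the least $i$ with $g\in U_i$. Then $2\leq i\leq k$, and $Kg-(-1)^i(k+1-i)g\in U_{i-1}$ by \eqref{eq-K}. So the eigenvalue of $g$ is $(-1)^i(k+1-i)\geq-(k-2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-average}]
Put $b=\binom{2k-1}{k-1}$. Each $y\in F\setminus\{x\}$ is missed by exactly $b$ of the $k$-sets containing $x$, so $(Ms_x)(F)=b|F\setminus\{x\}|$. Together with \eqref{eq-K} this gives
\begin{align}\label{eq-stars}
Ms_x=b(k-s_x),\qquad Ks_x=k(1-s_x).
\end{align}
Therefore the symmetric matrix
\[
Q=b\big(K+(k-1)I\big)-M
\]
vanishes on $U$. The row of $M$ indexed by $F$ is $\sum_{x\notin F}s_x\in U$, so $M$ vanishes on $U^\perp$. By Lemma \ref{lem-eigen}, $Q$ is positive semidefinite.

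Let $f$ be the indicator function of $\hf$. As $\hf$ is intersecting, $f^{\top}Kf=0$. Now $f^{\top}Qf\geq 0$ reads
\[
\sum_{F\in\hf}\sum_{x\notin F}|\hf(x)|=f^{\top}Mf\leq (k-1)b|\hf|=(k+1)|\hf|\binom{2k-1}{k-2},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that $\hf$ has $2k+1$ heavy vertices, say $1,\ldots,2k+1$. After $n-2k-1$ applications of Lemma \ref{lem-remove} we may assume $n=2k+1$. Then $\hf\neq\emptyset$ and each of the $(k+1)|\hf|$ terms on the left of \eqref{ineq-average} exceeds $\binom{2k-1}{k-2}$, a contradiction.
\end{proof}

\section{Sharpening the Huang--Rao Theorem}

The matrix $Q$ contains the coefficient $k-1$, whereas Lemma \ref{lem-eigen} allows $k-2$. Theorem \ref{thm-sharp} comes from using this slack. We keep the notation of Section \ref{sec-proof}.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Suppose that the set $H$ of heavy vertices satisfies $|H|\geq 3(k+1)/2$. Since $\lceil 3(k+1)/2\rceil\leq 2k+1$, Lemma \ref{lem-remove} again lets us assume $n=2k+1$.

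Let $J$ be the all-ones matrix, so that $Js_x=\binom{2k}{k-1}=\frac{2kb}{k+1}$. By \eqref{eq-stars}, the matrix
\[
Q'=b\big(K+(k-2)I\big)-2M+\frac{k+1}{2}J
\]
vanishes on $U$. Both $M$ and $J$ vanish on $U^\perp$, so $Q'$ is positive semidefinite by Lemma \ref{lem-eigen}. From $\sum_x|\hf(\bar{x})|=(k+1)|\hf|$ we get
\[
f^{\top}Mf=\sum_x|\hf(x)||\hf(\bar{x})|=(k+1)|\hf|^2-\sum_x|\hf(\bar{x})|^2.
\]
Hence $f^{\top}Q'f\geq 0$ becomes
\begin{align}\label{ineq-squares}
\sum_x|\hf(\bar{x})|^2\geq\frac{3(k+1)}{4}|\hf|^2-\frac{k-2}{2}\,b|\hf|.
\end{align}
(This, too, is equivalent to an intermediate estimate in \cite{HZ}.) Put
\[
\varphi=\frac{|\hf|}{b}>0,\qquad \tau=\frac{2k}{k+1}-\varphi,\qquad p_x=1-\frac{|\hf(\bar{x})|}{b}.
\]
The $k$-sets avoiding $x$ fall into $b$ pairs of disjoint sets, so $0\leq p_x\leq 1$. Moreover,
\[
\sum_x p_x=1+(k+1)\tau\quad\mbox{and}\quad |\hf(x)|-\binom{2k-1}{k-2}=b(p_x-\tau).
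\]
In particular $H=\{x\colon p_x>\tau\}$. By \eqref{ineq-squares},
\begin{align}\label{ineq-p}
\sum_x p_x(1-p_x)=(k+1)\varphi-\sum_x(1-p_x)^2\leq\frac{3}{4}(k+1)\varphi\tau.
\end{align}
Thus $\tau\geq 0$. If $\tau=0$, then every $p_x$ is $0$ or $1$ and their sum is $1$, which would give $|H|=1$. So $\tau>0$.

Set $\sigma=1-(k+1)\tau/2$. On the one hand,
\[
\sum_x p_x(p_x-\tau)\leq\sum_{x\in H}(p_x-\tau)\leq 1+(k+1)\tau-|H|\tau\leq\sigma,
\]
and $\sigma>0$ because the sum over $H$ is positive. On the other hand, by \eqref{ineq-p},
\begin{align*}
\sum_x p_x(p_x-\tau)&=(1-\tau)\sum_x p_x-\sum_x p_x(1-p_x)\\
&\geq(1-\tau)\big(1+(k+1)\tau\big)-\frac{3}{4}\tau\big(2k-(k+1)\tau\big)=\Big(1+\frac{\tau}{2}\Big)\sigma>\sigma,
\end{align*}
a contradiction.
\end{proof}

\section{Concluding remarks}

For $n>2k$, let $h(n,k)$ be the largest number of heavy vertices in an intersecting family $\hf\subset\binom{[n]}{k}$. Using Lemma \ref{lem-remove} to remove a vertex that is not heavy shows that $h(n,k)$ is non-increasing in $n$. The Hilton--Milner family has $k+1$ heavy vertices (see \cite{FW}), so by Theorem \ref{thm-sharp}
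\[
k+1\leq h(n,k)\leq h(2k+1,k)\leq\left\lfloor\frac{3k}{2}\right\rfloor+1.
\]
Huang and Rao \cite[Question 5.1]{HR} ask whether there is a constant $c$ such that $h(n,k)=k+1$ for all $n\geq 2k+c$. By monotonicity it is enough to consider $n=2k+c$. Likewise, the best index in Theorem \ref{thm-sharp} is decided by the smallest value of $n$.

\begin{prob}
Determine $h(2k+1,k)$. Is it $(1+o(1))k$?
\end{prob}

\end{document}
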